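\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ve}{\overset{\scriptscriptstyle\rightarrow}{e}}
\newcommand{\ev}{\overset{\scriptscriptstyle\leftarrow}{e}}
\newcommand{\restr}{\mathord{\restriction}}
\newcommand{\sub}{\subseteq}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\title{The fundamental group of a locally finite\\ graph with ends: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diestel and Spr\"ussel described the fundamental group of the Freudenthal compactification of a locally finite graph, and of its standard subspaces, in terms of reduced infinite words. We give a short proof of their full theorem. The null-homotopies it requires come from medians in trees, by one estimate and Tychonoff's theorem.
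\end{abstract}

\section{Introduction}

This paper gives a short proof of the theorem of Diestel and Spr\"ussel \cite[Theorem~15]{DS} on the fundamental group of $|G|$, the compactification of a connected locally finite graph $G$ by its ends.

In a finite graph, the homotopy class of a loop is found by listing the chords of a spanning tree that it traverses and cancelling inverse pairs. The theorem says that this also works in $|G|$, and in every standard subspace $H$ of~$|G|$, if the tree is a topological spanning tree and both the list and the cancellations may have any countable order type. It provides embeddings
$$\pi_1(H)\to F_\infty\to F^*,$$
where $F_\infty$ is a group of reduced infinite words and $F^*$ is an inverse limit of free groups, and it determines both images. The full statement is Theorem~\ref{main}.

The main difficulty is to contract a loop $\alpha$ whose word cancels completely. We approximate $H$ by finite graphs. In each of them $\alpha$ becomes null-homotopic, so it lifts to a loop $\gamma$ in a tree. We fill in this loop by sending $(s,t)$ to the median of $\gamma(0)$, $\gamma(s)$ and~$\gamma(t)$. As $t$ crosses an interval, the median either stays fixed or stays in the image of that interval. So, up to the error of the approximation, the filling oscillates no more than $\alpha$ does, however large the graph is. A~pointwise limit of the fillings is therefore continuous, and it contracts~$\alpha$.

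The original proof~\cite{DS} builds the contraction by cancelling passes through chords one pair at a time, repairing discontinuities at limit times, and then checking continuity case by case. The closest earlier work is the shorter, nonstandard proof of Goldbring and Sisto~\cite{GS}, which covers the first of the two embeddings. They lift the loop to the covering tree of a hyperfinite graph, reparametrize it by summable edge lengths that depend on the loop, contract it along geodesics, and verify continuity separately at ends and at points of~$G$. Injectivity is also a case of the shape injectivity of one-dimensional compacta, due to Curtis and Fort~\cite{CF}, Eda and Kawamura~\cite{EK}, and Cannon and Conner~\cite{CC2}; for the Hawaiian earring see also~\cite{CC1,deSmit,Eda,MM}. A~usual route to that result is to factor the loop through a dendrite, such as an inverse limit of lifted trees, and to appeal to the contractibility of dendrites~\cite{Brazas}. We take the idea of lifting to covering trees from these proofs. But we need no edge lengths, no reparametrization, no limit tree and no theory of one-dimensional spaces, and continuity follows from a single inequality. Meeting points in trees also underlie the height functions of Hambly and Lyons~\cite{HL}. We have not found the present argument in the literature.

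The rest of the theorem comes from one compactness property of words. It gives the existence and uniqueness of reduced words together with the image of $F_\infty$ in~$F^*$, and it produces loops with a prescribed word. The ideas here have precedents. Stabilizing sequences of finite words appear in Morgan and Morrison~\cite{MM} and in Fischer and Zastrow~\cite{FZ}, and \cite{DS} already obtains infinite reductions from finite ones by compactness. For standard subspaces as inverse limits of finite graphs see Espinoza, Gartside and Pitz~\cite{EGP}. We assume none of these results, and no lemma proved in~\cite{DS}.

Section~\ref{sec:basic} fixes terminology and constructs the finite graphs. Section~\ref{sec:words} deals with words and the embedding $F_\infty\to F^*$. Section~\ref{sec:main} states and proves the theorem, except for the lemma on null-homotopies, which is proved in Section~\ref{sec:median}.

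\section{Terminology and finite quotients}\label{sec:basic}

Graphs are regarded as 1-complexes. They may have parallel edges, but the two endvertices of an edge are distinct. The interior of an edge $e$ is~$\mathring e$, and its two orientations are $\ve$ and~$\ev$. \emph{Paths} and \emph{loops} are continuous maps on~$[0,1]$, and homotopies fix their endpoints. \emph{Arcs} and \emph{circles} are homeomorphic copies of $[0,1]$ and~$S^1$. A~\emph{pass} of a path $\alpha$ through $e$ is a restriction of $\alpha$ to an interval $[a,b]$ that maps $(a,b)$ onto~$\mathring e$ and $a,b$ to the two endvertices of~$e$. Each pass determines an orientation of~$e$.

We use the following textbook facts about a finite connected graph~$X$ \cite[Section~1.A]{Hatcher}. Its universal cover is a tree. If $I$ is the set of edges outside a given spanning tree, then $\pi_1(X)$ is the free group $F_I$ on~$I$. A~loop based at a vertex has only finitely many passes, and its class is the product, in order, of the oriented edges from $I$ through which it passes.

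Throughout, $G$ is a connected locally finite graph. Its \emph{ends} are the classes of rays, where two rays are equivalent if for every finite $U\sub V(G)$ they have tails in the same component of $G-U$. The space $|G|$ consists of $G$, as an open subspace, and its ends. An end $\omega$ has one basic neighbourhood $\hat C(U,\omega)$ for each finite~$U$. It is made up of the component $C$ of $G-U$ that contains tails of the rays in~$\omega$, the ends with a ray in~$C$, and the interiors of the edges from $C$ to~$U$. The space $|G|$ is compact and metrizable, and its vertices and ends form a totally disconnected subspace \cite[Chapter~8]{Book}. The only other result on $|G|$ that we quote is the following, which is also part of the background assumed in~\cite{DS}.

\begin{theorem}[Diestel and K\"uhn \cite{DK}]\label{arcs}
Closed connected subspaces of $|G|$ are arc-connected.
\end{theorem}

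\begin{lemma}\label{shrink}
Let $f_0,f_1,\dots$ be edges of~$G$, none repeated infinitely often, and let $x_k,y_k\in f_k$. If $x_k\to x$, then $x$ is an end and $y_k\to x$.
\end{lemma}

\begin{proof}
Each point of $G$ has a neighbourhood meeting only finitely many edges, so $x$ is an end. For finite $U$ and large~$k$, the edge $f_k$ meets $\hat C(U,x)$ and has no endvertex in~$U$. Hence it lies in $\hat C(U,x)$.
\end{proof}

A closed connected subspace of $|G|$ is \emph{standard} if it is a union of edges, vertices and ends. Fix a standard subspace~$H$. Fix also a \emph{topological spanning tree} $T$ of~$H$: an arc-connected standard subspace $T\sub H$ that contains all the vertices and ends in $H$ but no circle. The edges of $H$ that are not in $T$ are its \emph{chords}.

Given a finite set $E$ of edges of~$T$, call the components of $T\setminus\bigcup_{f\in E}\mathring f$ the \emph{$E$-parts}. They are closed, and so arc-connected by Theorem~\ref{arcs}. As $T$ contains no circle, each edge in $E$ joins two different parts. Let $X_E$ be the graph whose vertices are the $E$-parts and whose edges are the edges of $H$ joining different parts. For a part~$P$, let $P^+$ be the union of $P$ and the chords with both endvertices in~$P$. Define a surjection $q_E\colon H\to X_E$ by sending each $P^+$ to the vertex~$P$, and letting $q_E$ be the identity on the interiors of the edges of~$X_E$.

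\begin{lemma}\label{quotient}
The graph $X_E$ is finite, $q_E$ is continuous, and $E$ is the edge set of a spanning tree of~$X_E$.
\end{lemma}

\begin{proof}
We may assume $E\ne\emptyset$. Follow an arc in $T$ from a given part until it first meets an edge in~$E$. This shows that every part contains an endvertex of such an edge, so there are finitely many parts. If infinitely many edges joined the same two parts, then by compactness and Lemma~\ref{shrink} these disjoint closed sets would have a common limit point. So $X_E$ is finite.

Each $P^+$ is closed, since by Lemma~\ref{shrink} a limit of points on distinct chords is also a limit of their endvertices. The sets $P^+$ and the edges of $X_E$ thus form a finite closed cover of~$H$, and $q_E$ is continuous on each member. Hence $q_E$ is continuous.

The spanning subgraph of $X_E$ with edge set $E$ is~$q_E(T)$, so it is connected. A~cycle in it could be completed, by arcs inside the parts, to a circle in~$T$.
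\end{proof}

Choose finite sets $E_0\sub E_1\sub\dots$ whose union is the edge set of~$T$. Write $X_n$, $q_n$ and $T_n$ for the graph, map and spanning tree given by~$E_n$, and $I_n$ for the set of chords that are edges of~$X_n$. Thus $I_n$ is the set of edges of $X_n$ outside~$T_n$. Every $E_{n+1}$-part lies in an $E_n$-part. Hence every edge of $X_n$ is an edge of~$X_{n+1}$, and $q_n=p_n\circ q_{n+1}$ for a continuous map $p_n\colon X_{n+1}\to X_n$ that collapses the other edges to vertices.

\begin{lemma}\label{limit}
Every edge of $H$ belongs to $X_n$ for all large~$n$, and the maps $q_n$ define a homeomorphism $H\to\varprojlim X_n$.
\end{lemma}

\begin{proof}
The $E_n$-parts containing a given vertex or end $x$ form a decreasing sequence of compact connected sets. Their intersection is therefore connected. It consists of vertices and ends only, so it is~$\{x\}$. Thus any two vertices or ends of $H$ eventually lie in different parts. This proves the first assertion, and it follows that the $q_n$ separate the points of~$H$. A~point of $\varprojlim X_n$ determines a decreasing sequence of non-empty compact fibres in~$H$, and these have a common point. So $H\to\varprojlim X_n$ is a continuous bijection of compact Hausdorff spaces.
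\end{proof}

Choose metrics $d_n\le1$ on the~$X_n$. By Lemma~\ref{limit}, the topology of $H$ is induced by the metric $d(x,y)=\sum_k2^{-k}d_k(q_k(x),q_k(y))$, and in this metric
\begin{equation}\label{fibres}
\text{\em every fibre of $q_n$ has diameter at most $2^{-n}$.}
\end{equation}

\section{Infinite words, and their limits}\label{sec:words}

We first recall the notions of word and reduction from~\cite{DS}. Let $D$ be a countable set, possibly finite. Each $e\in D$ provides two mutually inverse \emph{letters} $\ve$ and~$\ev$. A~\emph{word over~$D$} is a map $w$ from a linearly ordered set $S$ of \emph{positions} to the letters that takes each value only finitely often. Words that differ by an order isomorphism of their positions are identified. The restrictions of $w$ to subsets of $S$ are its \emph{subwords}. For $I\sub D$, the subword formed by all the letters from $I$ is~$w\restr I$. It is finite if $I$ is.

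A \emph{reduction} of $w$ is a linearly ordered set $R$ of disjoint pairs of positions such that each pair carries inverse letters, and every position between the two elements of a pair belongs to an earlier pair. Then $w$ \emph{reduces to} the subword on $S\setminus\bigcup R$. A~word is \emph{reduced} if its only reduction is the empty one. For finite words this is ordinary free reduction, and we write $r(w)$ for the freely reduced form of~$w$. Let $R\restr I$ be the ordered set of those pairs in $R$ whose letters come from~$I$. Directly from the definition we have:
\begin{equation}\label{induced}
\text{\em if $R$ reduces $w$ to $v$, then $R\restr I$ reduces $w\restr I$ to $v\restr I$.}
\end{equation}

For finite $I\sub D$, view the free group $F_I$ as the set of reduced words over~$I$. The homomorphisms $F_J\to F_I$, $g\mapsto r(g\restr I)$, for $I\sub J$ form an inverse system; put $F^*:=\varprojlim F_I$. Every word $w$ defines an element
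$$h(w):=\big(r(w\restr I)\big)_I\in F^*.$$
For a concatenation $vw$ we have $h(vw)=h(v)h(w)$, and by~\eqref{induced} reducing a word does not change its image under~$h$.

Call a family of words \emph{bounded} if for each letter there is a common finite bound on the number of its occurrences in the members of the family. The bounded elements $(g_I)_I$ of $F^*$ form a subgroup, which contains every~$h(w)$. A~sequence $v_0,v_1,\dots$ of words \emph{stabilizes to} a word $v$ if for each finite $I$ we have $v_m\restr I=v\restr I$ for all large~$m$. Fix finite sets $D_0\sub D_1\sub\dots$ with union~$D$.

\begin{lemma}\label{compact}
A word $w$ is determined by the words $w\restr D_n$. Every bounded sequence of words has a subsequence that stabilizes to a word.
\end{lemma}

\begin{proof}
In any word, give the position of the $k$th occurrence of a letter $a$ the name~$(a,k)$. These names are unchanged by passing from $w$ to~$w\restr D_n$. So the ordered set of positions of $w$ is the increasing union of those of the~$w\restr D_n$, which proves the first assertion.

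If $(v_m)$ is bounded, then for each $n$ there are only finitely many possibilities for~$v_m\restr D_n$. Along a diagonal subsequence, $v_m\restr D_n$ has an eventual value $u_n$ for every~$n$. Since $u_{n+1}\restr D_n=u_n$, the $u_n$ form an increasing chain when their positions are named as above. The subsequence stabilizes to their union.
\end{proof}

\begin{lemma}\label{normal}
For every bounded $g\in F^*$ there is a reduced word $v$ with $h(v)=g$ such that every word $w$ with $h(w)=g$ reduces to~$v$.
\end{lemma}

\begin{proof}
Write $g_m$ for the coordinate of $g$ at~$D_m$. By Lemma~\ref{compact}, the $g_m$ stabilize to a word $v$ as $m$ runs through some infinite set~$M$. For each $n$ and all large $m\in M$ we have $r(v\restr D_n)=r(g_m\restr D_n)=g_n$. Thus $h(v)=g$.

Suppose that $h(w)=g$. For each $m\in M$ choose a reduction $R_m$ of $w\restr D_m$ to~$g_m$. A~finite word has only finitely many reductions. So after thinning out $M$ diagonally, we may assume that for each $n$ the ordered set $R_m\restr D_n$ has an eventual value~$Q_n$. By~\eqref{induced}, $Q_n$ reduces $w\restr D_n$ to $v\restr D_n$. Moreover $Q_{n+1}\restr D_n=Q_n$, so $Q:=\bigcup_nQ_n$ is a linearly ordered set of disjoint pairs. It is a reduction of~$w$, because a pair in $Q$ and a position between its elements appear together in some~$w\restr D_n$. The word it leaves agrees with $v$ on every~$D_n$, so it is~$v$.

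Finally, suppose that a non-empty reduction takes $v$ to~$v'$. Then some letter occurs less often in $v'$ than in~$v$. But $h(v')=g$, so $v'$ reduces to $v$ by what we have just shown, which is impossible. Hence $v$ is reduced.
\end{proof}

\begin{corollary}\label{group}
Every word $w$ reduces to exactly one reduced word~$r(w)$. With the product $(v,w)\mapsto r(vw)$ the reduced words form a group~$F_\infty$, which $h$ maps isomorphically onto the group of bounded elements of~$F^*$.
\end{corollary}

\begin{proof}
A reduced word reduces only to itself. So by Lemma~\ref{normal}, $h$ is a bijection from the reduced words to the bounded elements, and $w$ reduces to the reduced word corresponding to~$h(w)$. It reduces to no other, as reduction preserves~$h$. Since $h(r(vw))=h(v)h(w)$, the bijection respects products.
\end{proof}

\section{\boldmath The group $\pi_1(H)$ as a subgroup of $F_\infty$}\label{sec:main}

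From now on, $F_\infty$ and $F^*$ are formed over the set of chords of $T$ in~$H$. By Lemma~\ref{limit}, every finite set of chords lies in some~$I_n$. All loops in $H$ are based at a fixed vertex or end~$x_0$.

The \emph{trace} $w_\alpha$ of a loop $\alpha$ in $H$ has as positions the passes of $\alpha$ through chords, in their natural order, and assigns to each pass its oriented chord. If $e$ is an edge of~$X_n$, then $q_n$ is injective on $e$ and $q_n^{-1}(\mathring e)=\mathring e$. So $\alpha$ and $q_n\circ\alpha$ pass through $e$ on the same intervals and in the same directions. In particular there are only finitely many such passes, so $w_\alpha$ is a word. Furthermore,
\begin{equation}\label{class}
\text{\em $r(w_\alpha\restr I_n)$ is the class of $q_n\circ\alpha$ in $\pi_1(X_n)=F_{I_n}$.}
\end{equation}

The next lemma will give injectivity. Its proof, in Section~\ref{sec:median}, is independent of the rest of the paper.

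\begin{lemma}\label{null}
Let $\alpha$ be a loop in a metric space~$(Z,d)$. Suppose that for every $\eps>0$ there is a continuous map $q$ from $Z$ to a finite connected graph such that all fibres of $q$ have diameter at most~$\eps$ and $q\circ\alpha$ is null-homotopic. Then $\alpha$ is null-homotopic within its own image.
\end{lemma}

A subword of $w$ is \emph{monotonic} if its positions form an infinite increasing or decreasing sequence $s_0,s_1,\dots$. It \emph{converges} if there is an end $\omega$ such that $y_k\to\omega$ for every choice of points $y_k$ on the chords~$w(s_k)$.

\begin{theorem}[Diestel and Spr\"ussel \cite{DS}]\label{main}
Let $H$ be a standard subspace of~$|G|$, where $G$ is connected and locally finite. Form $F_\infty$ and $F^*=\varprojlim F_I$ over the chords in $H$ of a topological spanning tree $T$ of~$H$.
\begin{enumerate}[\rm (i)]
\item The assignment $\langle\alpha\rangle\mapsto r(w_\alpha)$ is a well-defined injective homomorphism $\pi_1(H)\to F_\infty$. A~reduced word lies in its image if and only if all its monotonic subwords converge.
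\item The maps $w\mapsto r(w\restr I)$ define an injective homomorphism $F_\infty\to F^*$. An element of $F^*$ lies in its image if and only if it is bounded.
\end{enumerate}
\end{theorem}

\begin{proof}
Part~(ii) is Corollary~\ref{group}, so we turn to~(i).

By~\eqref{class}, $\langle\alpha\rangle\mapsto h(w_\alpha)$ is a well-defined homomorphism to~$F^*$. As $h(w_\alpha)=h(r(w_\alpha))$ and $h$ embeds $F_\infty$ in~$F^*$, the map $\langle\alpha\rangle\mapsto r(w_\alpha)$ is a well-defined homomorphism too. If $r(w_\alpha)$ is empty, then every $q_n\circ\alpha$ is null-homotopic by~\eqref{class}. Hence so is~$\alpha$, by \eqref{fibres} and Lemma~\ref{null}. This proves injectivity.

The domains of the passes in a monotonic subword of $w_\alpha$ converge to a single point $t\in[0,1]$. So the points on the corresponding chords converge to~$\alpha(t)$, which is an end by Lemma~\ref{shrink}. Thus all monotonic subwords of~$w_\alpha$, and in particular those of~$r(w_\alpha)$, converge.

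Conversely, let $w$ be a word whose monotonic subwords all converge. We finish the proof by finding a loop with trace~$w$. Let $W_m$ be the closed walk in $X_m$ based at $q_m(x_0)$ that traverses the letters of $w\restr I_m$ in order, and uses shortest walks in $T_m$ as links before, between and after them. Regard $W_m$ as a word over the set of all edges of~$H$. We claim that
\begin{equation}\label{bounded}
\text{\em the sequence $W_0,W_1,\dots$ is bounded.}
\end{equation}

No oriented chord occurs more often in $W_m$ than in~$w$, so consider an edge $f$ of~$T$. By Lemma~\ref{quotient} there are exactly two $\{f\}$-parts, which we call \emph{sides}, and only finitely many chords join them. Let $c$ be the number of positions of $w$ that carry such chords. Colour each position $s$ of $w$ by the side containing the initial vertex of~$w(s)$, and partition the positions into maximal monochromatic intervals.

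The number $b$ of these intervals is finite. Otherwise there would be an infinite increasing or decreasing sequence $s_0,s_1,\dots$ of positions from distinct intervals. Both colours occur between $s_{2k}$ and $s_{2k+1}$ inclusive, so we could pick one position there for each~$k$, with alternating colours. As the sides are disjoint and closed, the resulting monotonic subword would not converge.

A link in $W_m$ uses $f$ at most once, and only if it starts and ends on different sides. For the link between consecutive positions $s<s'$ of $w\restr I_m$, this requires that $w(s)$ joins the two sides or that $s$ and $s'$ have different colours. Allowing for the first and last link, $W_m$ therefore uses $f$ at most $c+b+2$ times. This proves~\eqref{bounded}.

By Lemma~\ref{compact}, a subsequence of $(W_m)$ stabilizes to a word~$W$. For each $n$ we have $W\restr E(X_n)=W_m\restr E(X_n)$ for some $m\ge n$. This is a closed walk in $X_n$ based at~$q_n(x_0)$, namely the image of $W_m$ under the collapsing map $X_m\to X_n$, and its chords spell~$w\restr I_n$.

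Assign to the positions $s$ of $W$ disjoint non-degenerate closed intervals $J_s\sub(0,1)$, ordered as the positions are. They can be chosen one at a time, since finitely many of them always leave open gaps. For each $s$ fix a homeomorphism from $J_s$ onto the oriented edge~$W(s)$. Let $\alpha_n$ be the loop in $X_n$ based at $q_n(x_0)$ that follows these homeomorphisms on the finitely many $J_s$ with $W(s)$ in~$X_n$, and is constant on each remaining interval. Then $p_n\circ\alpha_{n+1}=\alpha_n$ for all~$n$. By Lemma~\ref{limit} there is a loop $\alpha$ in $H$ with $q_n\circ\alpha=\alpha_n$ for all~$n$. Its trace agrees with $w$ on every~$I_n$, so $w_\alpha=w$ by Lemma~\ref{compact}. If $w$ is reduced, this gives $w=r(w_\alpha)$.
\end{proof}

\section{Proof of Lemma~\ref{null}}\label{sec:median}

For $\eps\ge0$, let $K_\eps$ be the set of all maps $\Phi\colon[0,1]^2\to\alpha([0,1])$, \emph{continuous or not}, that are symmetric in their two arguments and satisfy, for all $s$ and all $t<t'$,
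\begin{align}
d\big(\Phi(s,s),\alpha(s)\big)&\le\eps,\label{diag}\\
d\big(\Phi(s,0),\alpha(0)\big)\le\eps,\qquad d\big(\Phi(s,1),\alpha(0)\big)&\le\eps,\label{sides}\\
d\big(\Phi(s,t),\Phi(s,t')\big)&\le\diam\alpha([t,t'])+2\eps.\label{osc}
\end{align}
It suffices to find some $\Phi\in K_0$. Indeed, by \eqref{osc}, symmetry and the uniform continuity of~$\alpha$, such a map is continuous. By \eqref{diag} and~\eqref{sides}, $(s,t)\mapsto\Phi(s,st)$ is then a homotopy from the constant loop to~$\alpha$ that fixes the endpoints.

The sets $K_\eps$ are nested, and they are closed in the product space $\alpha([0,1])^{[0,1]^2}$, which is compact by Tychonoff's theorem. Since $K_0=\bigcap_{\eps>0}K_\eps$, we need only show that $K_\eps\ne\emptyset$ for each $\eps>0$.

Take $q$ as in the lemma. Being null-homotopic, $q\circ\alpha$ lifts to a loop $\gamma$ in the universal covering tree. Let $B_s$ be the arc from $\gamma(0)$ to $\gamma(s)$ in this tree, possibly a single point. It lies in the image of~$\gamma$. Let $m(s,t)$ be the last common point of $B_s$ and~$B_t$, the \emph{median} of $\gamma(0)$, $\gamma(s)$ and~$\gamma(t)$. Then $m$ is symmetric, $m(s,s)=\gamma(s)$, and $m(s,0)=m(s,1)=\gamma(0)$. Moreover, for $t<t'$,
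\begin{equation}\label{median}
\text{\em $m(s,t)$ and $m(s,t')$ are equal, or both lie in $\gamma([t,t'])$.}
\end{equation}
To see this, note that in a tree all paths from $\gamma(t)$ to $B_s$ enter $B_s$ at the same point, namely~$m(s,t)$, and likewise for~$t'$. If $\gamma([t,t'])$ misses~$B_s$, the two entry points therefore coincide. If it meets~$B_s$, they are the first and the last point at which $\gamma$ visits $B_s$ during~$[t,t']$.

For each point $y$ in the image of~$\gamma$, choose a time $u$ with $\gamma(u)=y$ and put $\lambda(y):=\alpha(u)$. For every~$t$, the points $\lambda(\gamma(t))$ and $\alpha(t)$ lie in the same fibre of~$q$, so
$$d\big(\lambda(\gamma(t)),\alpha(t)\big)\le\eps.$$
The symmetric map $\lambda\circ m$ therefore satisfies \eqref{diag} and~\eqref{sides}, and by~\eqref{median} it satisfies~\eqref{osc}. Thus $\lambda\circ m\in K_\eps$.\qed

\end{document}
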